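\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\Mo}{\mathcal M}
\newcommand{\pf}{\noindent{\it\bfseries Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\title{\bf Global boundedness and stability in a forager--exploiter model
with arbitrarily weak nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the forager--exploiter model
\begin{align*}
\left\{
\begin{aligned}
&u_t=\nabla\cdot((1+u)^m\nabla u)-\chi_1\nabla\cdot(u\nabla w),\\
&v_t=\nabla\cdot((1+v)^l\nabla v)-\chi_2\nabla\cdot(v\nabla u),\\
&w_t=d\Delta w-\lambda(u+v)w-\mu w+r,
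\end{aligned}\right.
\end{align*}
under no-flux conditions in a smooth bounded domain of $\mathbb R^N$, $N\ge2$.
We prove that for all $m>0$ and $l>0$, initial data of any size give rise to a global bounded
classical solution. Boundedness was known for sufficiently large exponents. Our result leaves no
gap to linear diffusion, in any dimension. It also holds for linear diffusion if both
sensitivities have an arbitrarily weak algebraic saturation. We then show that the eventual bound
depends on the initial data only through the total mass, and give three cases in which solutions
converge exponentially to the constant equilibrium. Finally, we extend the boundedness result to
taxis cascades of arbitrary length.
\end{abstract}

\section{Introduction}
The subject of this paper is the quasilinear forager--exploiter model
\begin{align}\label{1-1}
\left\{
\begin{aligned}
&u_t=\nabla\cdot(D_1(u)\nabla u)-\nabla\cdot(S_1(u)\nabla w), &&(x,t)\in Q,\\
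&v_t=\nabla\cdot(D_2(v)\nabla v)-\nabla\cdot(S_2(v)\nabla u), &&(x,t)\in Q,\\
&w_t=d\Delta w-\lambda(u+v)w-\mu w+r(x,t), &&(x,t)\in Q,\\
&\partial_\nu u=\partial_\nu v=\partial_\nu w=0, &&x\in\partial\Omega,\ t>0,\\
&(u,v,w)(x,0)=(u_0,v_0,w_0)(x), &&x\in\Omega,
\end{aligned}\right.
\end{align}
where $Q=\Omega\times(0,\infty)$ and $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain with
smooth boundary and outer normal $\nu$. Here $w$ is the concentration of a nutrient, $u$ is the
density of the foragers, who move up the nutrient gradient, and $v$ is the density of the
exploiters, who find food by following the foragers. The functions $D_i$ and $S_i$ are the
diffusivities and tactic sensitivities of the two groups. The nutrient diffuses at rate $d>0$, is
consumed at rate $\lambda>0$, decays at rate $\mu>0$, and is supplied by the source $r\ge0$.

Flocks of seabirds in which one species locates the prey and another follows it are a typical
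example of this interaction. To study the resulting patterns, Tania et al.\ \cite{TV} proposed
the model with linear diffusion,
\begin{equation}\label{1-2}
\left\{
\begin{aligned}
&u_t=\Delta u-\chi_1\nabla\cdot(u\nabla w),\\
&v_t=\Delta v-\chi_2\nabla\cdot(v\nabla u),\\
&w_t=d\Delta w-\lambda(u+v)w-\mu w+r.
\end{aligned}\right.
\end{equation}
In one dimension, Tao and Winkler \cite{TW} proved that its solutions are global and bounded, and
that they stabilize if one of the two populations has small mass. In higher dimensions, Winkler
\cite{W19} constructed generalized solutions under a smallness condition on $w_0$ and $r$, and Wang
and Wang \cite{WW} obtained bounded classical solutions for small data or weak taxis. Large data
have been treated after adding a regularizing mechanism, such as superlinear degradation
\cite{B,WW,Wa2}, saturated sensitivities \cite{CT} or gradient-dependent flux limitation \cite{ZL}.
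See \cite{CCJ} for a parabolic--elliptic version and \cite{LW} for a survey.

When $v\equiv0$ and $\mu=r=0$, \eqref{1-2} is the chemotaxis--consumption system, which is now
much better understood. Jin \cite{J} proved boundedness in three dimensions for every porous
medium slow diffusion, even with a Stokes flow. Very recently, Shi, Wang and Yang \cite{SWY}
obtained global classical solutions for linear diffusion in all dimensions. The standard tool for
this system is an entropy inequality in which taxis and consumption cancel each other
\cite{W12}. No such cancellation is known for the second taxis term in \eqref{1-2}. Moreover,
estimating $v$ requires control of $\nabla u$, which depends on derivatives of $w$ and thereby on
$v$ again.

For this reason much stronger diffusion has been needed in the two-species model. For
\begin{equation}\label{1-3}
D_1(s)=(1+s)^m,\qquad D_2(s)=(1+s)^l,\qquad S_i(s)=\chi_i s,
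\end{equation}
Wang \cite{Wa1} proved global boundedness when $m\ge1$ and $l$ exceeds a threshold that grows with
the dimension. As far as we know, it has remained open whether all positive $m$ and $l$ rule out
blow-up. We show that they do, in every dimension.

We work under the following assumptions, where $K\ge1$, $m_i\ge0$, $\alpha_i\in\mathbb R$ and the
inequalities hold for all $s\ge0$:
\begin{equation}\tag{$H_1$}
\left\{
\begin{aligned}
&D_i,S_i\in C^\infty([0,\infty)),\qquad |D_i'(s)|+|S_i'(s)|\le K(1+s)^K,\\
&K^{-1}(1+s)^{m_i}\le D_i(s)\le K(1+s)^{m_i},\qquad |S_i(s)|\le Ks(1+s)^{-\alpha_i},
\end{aligned}\right.
\end{equation}
\begin{equation}\tag{$H_2$}
\left\{
\begin{aligned}
&u_0,v_0,w_0\in W^{1,\infty}(\Omega),\qquad u_0,v_0,w_0\ge0,\\
&r\in C^\infty(\overline\Omega\times[0,\infty))\cap L^\infty(Q),\qquad r\ge0.
\end{aligned}\right.
\end{equation}
Our main result is the following.

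\begin{theorem}\label{thm-1}
Assume $(H_1)$, $(H_2)$ and
\begin{equation}\label{1-4}
\kappa_i:=m_i+2\alpha_i>0
\end{equation}
for $i=1,2$. Then \eqref{1-1} has a global nonnegative classical solution, unique in the class of
Lemma \ref{lem2-1}, and
\begin{equation}\label{1-5}
\sup_{t>0}\left(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{L^\infty}
+\|w(\cdot,t)\|_{L^\infty}\right)<\infty.
\end{equation}
Moreover, if $\int_\Omega(u_0+v_0)dx\le E$, then
\begin{equation}\label{1-6}
\limsup_{t\to\infty}\left(\|u(\cdot,t)\|_{W^{1,\infty}}+\|v(\cdot,t)\|_{W^{1,\infty}}
+\|w(\cdot,t)\|_{W^{1,\infty}}\right)\le M_1,
\end{equation}
where $M_1>0$ depends only on $E$, $\Omega$, $d$, $\lambda$, $\mu$, $\|r\|_{L^\infty(Q)}$, $K$, $m_i$
and $\alpha_i$.
\end{theorem}

In particular, the theorem covers \eqref{1-3} for all $m,l>0$ and all $\chi_1,\chi_2\in\mathbb R$. It
also covers linear diffusion with $S_i(s)=\chi_is(1+s)^{-\alpha_i}$ for all $\alpha_1,\alpha_2>0$.
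For the exploiters, even a logarithmic growth of the diffusivity is enough; see Remark
\ref{rem3-1}. We do not settle the borderline cases $\kappa_1=0$ or $\kappa_2=0$, which include
\eqref{1-2}.

The bound \eqref{1-6} allows us to describe the large time behavior. The next theorem is a
multi-dimensional counterpart of the stability result in \cite{TW}. We write
$\overline f=\frac1{|\Omega|}\int_\Omega f\,dx$.

\begin{theorem}\label{thm-2}
In the setting of Theorem \ref{thm-1}, let $r$ be constant, $u_0\not\equiv0$ and $w_0\not\equiv0$.
For each $E>0$ there is $\varepsilon>0$, independent of the initial data, with the following
property. Suppose that $\int_\Omega(u_0+v_0)dx\le E$ and that one of the following holds:

{\rm (i)} $r=0$;

{\rm (ii)} $\int_\Omega u_0\,dx\le\varepsilon$;

{\rm (iii)} $\int_\Omega v_0\,dx\le\varepsilon$, $\Omega$ is convex, and $S_1(s)=\chi s$ with $\chi>0$.

\noindent Then, with $w_*=r/(\lambda(\overline u_0+\overline v_0)+\mu)$, there are $C,c>0$ such that
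\begin{equation}\label{1-7}
\|u(\cdot,t)-\overline u_0\|_{L^\infty}+\|v(\cdot,t)-\overline v_0\|_{L^\infty}
+\|w(\cdot,t)-w_*\|_{L^\infty}\le Ce^{-ct}\quad\text{for all }t>0.
\end{equation}
\end{theorem}

Lastly, we consider $k$ groups $z_1,\dots,z_k$ feeding on a nutrient $z_0$. Each group may be
attracted or repelled by the nutrient and by any of the preceding groups:
\begin{align}\label{1-8}
\left\{
\begin{aligned}
&\partial_tz_i=\nabla\cdot(D_i(z_i)\nabla z_i)
-\nabla\cdot\Big(S_i(z_i)\sum_{j=0}^{i-1}\chi_{ij}\nabla z_j\Big),&&1\le i\le k,\\
&\partial_tz_0=d\Delta z_0-\lambda(z_1+\dots+z_k)z_0-\mu z_0+r(x,t),\\
&\partial_\nu z_i|_{\partial\Omega}=0,\qquad z_i(x,0)=z_{i0}(x),&&0\le i\le k.
\end{aligned}\right.
\end{align}

\begin{theorem}\label{thm-3}
Let $k\ge1$ and $\chi_{ij}\in\mathbb R$. Assume $(H_1)$ and \eqref{1-4} for $1\le i\le k$, let $r$ be
as in $(H_2)$, and let $z_{i0}\in W^{1,\infty}(\Omega)$ be nonnegative. Then \eqref{1-8} has a global
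nonnegative classical solution, and all its components are bounded in $Q$.
\end{theorem}

The proof uses no $L^p$ iteration. Let $M$ be the maximum of $u+v$ up to a given time. Since
consumption has a favorable sign, $\nabla w$ obeys a scale-invariant Morrey bound that does not
depend on $M$. Standard regularity theory also gives a crude bound $|\nabla w|\le M^A$. We test the
equation for $u$, near the maximum value of $u$, with a solution of the adjoint diffusion equation.
Only $O(\ln M)$ dyadic scales matter, and by \eqref{1-4} each contributes a negative power of
$\max u$. Hence $u$ is bounded by a power of $\ln M$. It follows that $\nabla u$ obeys the Morrey
bound up to a power of $\ln M$, and the argument can be repeated for $v$. We arrive at
$M\le C(\ln M)^C$.

The adjoint solution is controlled by two classical tools, the entropy estimate of Nash \cite{N}
and the Gaussian bound of Aronson \cite{Ar}. Combining a critical norm with the logarithm of a
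stronger norm is in the spirit of Brezis and Gallouet \cite{BG}. Morrey quantities and backward
heat kernels also appear in \cite{SWY}, where they are combined with the entropy structure of the
one-species system.

\section{Preliminaries}

{\bf Notations:} $\|\cdot\|_{L^p}$ is the norm of $L^p(\Omega)$, and
$\Omega_\rho(x)=\Omega\cap B_\rho(x)$. For an interval $I$ and $\theta\in(0,1)$, we denote by
$|f|_{\theta;I}$ the supremum of $|f|$ on $\overline\Omega\times I$ plus its $\theta$-H\"older seminorm
there with respect to the distance $|x-x'|+|t-t'|^{1/2}$. The number $\tau\in(0,1]$ is the length of
our time windows. For a vector field $\bb$ we put
$$
\Mo(\bb;t_0)=\sup_{x_0\in\overline\Omega,\ 0<\rho\le\sqrt\tau}\
\rho^{-N}\int_{t_0-\rho^2}^{t_0}\int_{\Omega_\rho(x_0)}|\bb|^2dxdt.
$$

The diffusion matrices of \eqref{1-1} and \eqref{1-8} are triangular with positive diagonal, so
Amann's theory \cite{A1,A2} gives local solvability. Nonnegativity follows from $S_i(0)=0$, $r\ge0$
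and the maximum principle.

\begin{lemma}\label{lem2-1}
Assume $(H_1)$, $(H_2)$, and fix $q\in(N,\infty)$. There are $T_{\max}\in(0,\infty]$ and a unique
maximal solution of \eqref{1-1} with
$$
u,v,w\in C([0,T_{\max});W^{1,q}(\Omega))\cap C^\infty(\overline\Omega\times(0,T_{\max})).
$$
It is nonnegative, and if $T_{\max}<\infty$, then its $W^{1,q}$ norm is unbounded as
$t\nearrow T_{\max}$. The same statement holds for \eqref{1-8}.
\end{lemma}

Next we recall Aronson's Gaussian upper bound, in its version for the Neumann problem \cite{D}.

\begin{lemma}\label{lem2-2}
Let $\Lambda^{-1}\le a(x,s)\le\Lambda$, and let $\psi$ solve
\begin{equation}\label{2-1}
\psi_s=\nabla\cdot(a\nabla\psi)\ \text{ in }\Omega\times(0,\tau],\qquad
\partial_\nu\psi|_{\partial\Omega}=0,\qquad \psi(\cdot,0)=\psi_0\ge0.
\end{equation}
Then, with $C$ depending only on $\Omega$ and $\Lambda$,
\begin{equation}\label{2-2}
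0\le\psi(x,s)\le Cs^{-\frac N2}\int_\Omega e^{-\frac{|x-\xi|^2}{Cs}}\psi_0(\xi)d\xi .
\end{equation}
\end{lemma}

The following H\"older estimate is the case $p=2$, $\Phi(y)=y^m$ of \cite[Theorem 1.3]{PV}, applied on
time intervals of fixed length. For $m=0$ it is the De Giorgi--Nash estimate.

\begin{lemma}\label{lem2-3}
Let $m\ge0$, and let $0<y\le1$ be a classical solution of
$$
y_s=\nabla\cdot(a\nabla y-\bg)\ \text{ in }\overline\Omega\times[s_1,s_2],\qquad
(a\nabla y-\bg)\cdot\nu|_{\partial\Omega}=0,
$$
where $K^{-1}y^m\le a\le Ky^m$ and $|\bg|\le y^m$. Then $|y|_{\theta_0;[s_1+\tau/2,s_2]}\le C$, with
$\theta_0\in(0,1)$ and $C$ depending only on $\Omega$, $m$, $K$ and $\tau$.
\end{lemma}

We also need to know that the constant in the Schauder estimate grows at most polynomially.

\begin{lemma}\label{lem2-4}
Let $\theta\in(0,1)$, $R\ge e$, $I=[t_1,t_2]$, and let $z$ be a classical solution of
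$$
z_t=\nabla\cdot(a\nabla z-\mathbf F)+f\ \text{ in }\overline\Omega\times I,\qquad
(a\nabla z-\mathbf F)\cdot\nu|_{\partial\Omega}=0.
$$
Suppose that $a\ge1/R$, and that $|a|_{\theta;I}$, $|\mathbf F|_{\theta;I}$, $\sup|f|$ and $\sup|z|$
are at most $R$. Then $|\nabla z|_{\theta';[t_1+\tau/2,t_2]}\le R^A$, with $\theta'\in(0,1)$ and $A$
depending only on $\Omega$, $\theta$ and $\tau$.
\end{lemma}

\pf Fix $x_0\in\overline\Omega$ and $t_0\in[t_1+\tau/2,t_2]$. Put $a_0=a(x_0,t_0)\in[1/R,R]$ and
$\rho=cR^{-1-2/\theta}$, where $c>0$ satisfies $c^2\le\tau/2$ and $c^\theta\le1/6$. In the variables
$\xi=(x-x_0)/\rho$, $s=a_0(t-t_0)/\rho^2$, the equation becomes
$$
z_s=\nabla_\xi\cdot\Big(\frac a{a_0}\nabla_\xi z-\frac\rho{a_0}\mathbf F\Big)+\frac{\rho^2}{a_0}f
\quad\text{in }\big(\rho^{-1}(\Omega-x_0)\cap B_1\big)\times(-1,0],
$$
with zero flux on the dilated boundary, which is smooth uniformly in $\rho$ and $x_0$. The new
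H\"older seminorm of $a/a_0$ is at most $R^2(\rho\sqrt R)^\theta\le1/6$, so that
$\frac12\le a/a_0\le\frac32$. The norms of $z$, $\rho\mathbf F/a_0$ and $\rho^2f/a_0$ are still at most
$R$. The local Schauder estimate for conormal problems \cite{L1,L2} therefore bounds the
$C^{\theta',\theta'/2}$ norm of $\nabla_\xi z$ on $\{|\xi|\le\frac12,\ -\frac14\le s\le0\}$ by $CR$.

Returning to $(x,t)$ costs only a power of $R$. This bounds $\nabla z$, and also its H\"older
quotients for pairs of points at distance at most $\rho/(2\sqrt R)$. For the other pairs the bound on
$\nabla z$ suffices. Multiplicative constants can be absorbed into $R^A$ because $R\ge e$. \epf

\section{Boundedness and Global Existence of Classical Solutions}

Let $(u,v,w)$ be the solution from Lemma \ref{lem2-1}. After a small shift of the initial time, we
may assume that it is smooth on $\overline\Omega\times[0,T_{\max})$. Integration of the first two
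equations and comparison in the third one give the basic estimates.

\begin{lemma}\label{lem3-1}
For all $t\in[0,T_{\max})$,
$$
\int_\Omega u\,dx=\int_\Omega u_0\,dx,\qquad \int_\Omega v\,dx=\int_\Omega v_0\,dx,\qquad
\|w\|_{L^\infty}\le e^{-\mu t}\|w_0\|_{L^\infty}+\frac{\|r\|_{L^\infty(Q)}}{\mu}.
$$
\end{lemma}

In this section $E$ is an upper bound for the masses, and $W$ is an upper bound for $w$ on the time
interval under consideration. Unless stated otherwise, $C$ and $A$ denote constants, not less than
$1$, which depend only on $\tau$, $E$, $W$ and the parameters listed in Theorem \ref{thm-1}. They may
change from line to line, but they never depend on the length of the time interval.

Both population equations have the form
\begin{equation}\label{3-1}
z_t=\nabla\cdot\big(D(z)\nabla z-S(z)\bb\big),\qquad
\partial_\nu z|_{\partial\Omega}=\bb\cdot\nu|_{\partial\Omega}=0,
\end{equation}
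with $z\ge0$ and $\bb$ smooth. When dealing with \eqref{3-1}, we drop the index $i$ in $(H_1)$ and
\eqref{1-4}. We begin with the Morrey estimates.

\begin{lemma}\label{lem3-2}
Let $J=[t_0-\tau,t_0]$.

{\rm (i)} If $J\subset[0,T_{\max})$ and $w\le W$ on $\Omega\times J$, then $\Mo(\nabla w;t_0)\le C$.

{\rm (ii)} Assume $(H_1)$ and $\kappa>0$. If $z$ solves \eqref{3-1} on $\overline\Omega\times J$ and
$z\le Z$ there, with $Z\ge1$, then
\begin{equation}\label{3-2}
\Mo(\nabla z;t_0)\le CZ^2\big(Z^m+\Mo(\bb;t_0)\big).
\end{equation}
\end{lemma}

\pf Let $x_0\in\overline\Omega$ and $\rho\le\sqrt\tau$. Take $\eta\in C_0^\infty(B_{2\rho}(x_0))$ with
$0\le\eta\le1$, $\eta=1$ on $B_\rho(x_0)$ and $|\nabla\eta|\le2/\rho$. We test the third equation of
\eqref{1-1} with $w\eta^2$ and discard the consumption and decay terms, which are nonpositive. This
gives
$$
\frac12\frac d{dt}\int_\Omega w^2\eta^2dx+\frac d2\int_\Omega|\nabla w|^2\eta^2dx
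\le2d\int_\Omega w^2|\nabla\eta|^2dx+\int_\Omega rw\eta^2dx\le C\rho^{N-2}.
$$
Since $\int_\Omega w^2\eta^2dx\le C\rho^N$, integration over $(t_0-\rho^2,t_0)$ proves (i).

Testing \eqref{3-1} with $z\eta^2$ and using Young's inequality, we find
\begin{align*}
&\frac12\frac d{dt}\int_\Omega z^2\eta^2dx+\int_\Omega D|\nabla z|^2\eta^2dx\\
&\quad=\int_\Omega\big(-2Dz\eta\nabla z\cdot\nabla\eta+S\eta^2\,\bb\cdot\nabla z
+2Sz\eta\,\bb\cdot\nabla\eta\big)dx\\
&\quad\le\frac12\int_\Omega D|\nabla z|^2\eta^2dx+5\int_\Omega Dz^2|\nabla\eta|^2dx
+2\int_\Omega\frac{S^2}D|\bb|^2\eta^2dx,
\end{align*}
where $D=D(z)$ and $S=S(z)$. By $(H_1)$ we have $K^{-1}\le D\le CZ^m$ and
$S^2/D\le K^3z^2(1+z)^{-\kappa}\le K^3Z^2$. The set $\Omega_{2\rho}(x_0)$ is covered by a bounded number
of sets $\Omega_\rho(x')$ with $x'\in\Omega$. Integration over $(t_0-\rho^2,t_0)$ now yields
\eqref{3-2}. \epf

The next two lemmas give pointwise gradient bounds. Only their polynomial form will matter, and
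they do not use \eqref{1-4}.

\begin{lemma}\label{lem3-3}
Assume $(H_1)$. Let $z$ solve \eqref{3-1} on $\overline\Omega\times[t_1,t_2]$, with $z\le R$ and
$|\bb|_{\theta;[t_1,t_2]}\le R$ for some $R\ge e$ and $\theta\in(0,1)$. Then
$$
|\nabla z|_{\theta';[t_1+\tau,t_2]}\le R^A,
$$
where $\theta'\in(0,1)$ and $A$ depend only on $\theta$, $\tau$, $\Omega$, $K$, $m$ and $\alpha$.
\end{lemma}

\pf By $(H_1)$, there is a fixed power $P$ of $R$ such that $1+z\le P$ and $|S(z)\bb|\le P$. Put
$s=P^mt$ and $y=(1+z)/P$. Then $1/P\le y\le1$ and
$$
y_s=\nabla\cdot(a\nabla y-\bg),\qquad a=\frac{D(z)}{P^m},\qquad \bg=\frac{S(z)\bb}{P^{m+1}}.
$$
Here $K^{-1}y^m\le a\le Ky^m$ and $|\bg|\le P^{-m}\le y^m$. Since $P^m\ge1$, Lemma \ref{lem2-3} gives
$$
|z|_{\theta_0;[t_1+\tau/2,t_2]}\le CP^{m+1}.
$$
The derivatives $D'$ and $S'$ grow at most polynomially. Hence on $[t_1+\tau/2,t_2]$ the H\"older
norms of $D(z)$ and $S(z)\bb$, with exponent $\min\{\theta,\theta_0\}$, are bounded by a power of $R$.
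As $D(z)\ge1/K$, the claim follows from Lemma \ref{lem2-4}. \epf

\begin{lemma}\label{lem3-4}
Suppose that $u+v\le M$ and $w\le W$ on $\Omega\times[T_0,T]$, where $M\ge e$ and $T<T_{\max}$. Then
$$
|\nabla w|+|\nabla u|\le M^A\ \text{ for }t\in[T_0+2\tau,T],\qquad
|\nabla v|\le M^A\ \text{ for }t\in[T_0+3\tau,T].
$$
\end{lemma}

\pf The source term in the equation for $w$ is bounded by $CM$. Lemma \ref{lem2-4}, with $a=d$ and
$\mathbf F=0$, bounds a H\"older norm of $\nabla w$ on $[T_0+\tau,T]$ by a power of $M$. We then apply
Lemma \ref{lem3-3}, first to $(z,\bb)=(u,\nabla w)$ and afterwards to $(z,\bb)=(v,\nabla u)$. \epf

We now come to the main estimate. In it the supremum of the drift enters only through its
logarithm.

\begin{lemma}\label{lem3-5}
Let $D>0$ and $S$ be smooth, and let $z$ solve \eqref{3-1} on $\overline\Omega\times[t_0-\tau,t_0]$ with
$0\le z\le Z$ and $\int_\Omega z\,dx\le E$. Suppose that for some $\delta,\Lambda,B,L\ge1$ and
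$\sigma>0$,
\begin{gather}
\frac\delta\Lambda\le D\le\Lambda\delta\ \text{ on }\Big[\frac Z4,Z\Big],\qquad
|S|\le\sigma Z\ \text{ on }\Big[\frac Z2,Z\Big],\label{3-3}\\
\Mo(\bb;t_0)\le B,\qquad |\bb|\le e^L\ \text{ on }\Omega\times[t_0-\tau,t_0].\label{3-4}
\end{gather}
Then
\begin{equation}\label{3-5}
\sup_{x\in\Omega}\Big(\frac{z(x,t_0)}Z-\frac12\Big)_+^2\le C\Big(\frac EZ+\vartheta+\vartheta^2\Big),
\qquad \vartheta:=\sigma L\sqrt{\frac B\delta},
\end{equation}
where $C$ depends only on $\Omega$, $\Lambda$ and $\tau$.
\end{lemma}

\pf {\it Step 1. The adjoint problem.} Since $\delta\ge1$, we may define for $s\in[0,\tau]$
$$
y(x,s)=\frac1Z\,z\Big(x,t_0-\frac s\delta\Big),\qquad
\tilde\bb(x,s)=\bb\Big(x,t_0-\frac s\delta\Big).
$$
Fix a smooth function $h:[0,1]\to[\frac14,1]$ with $h(y)=y$ for $y\ge\frac12$, and put
$$
a=\frac{D(Zh(y))}\delta,\qquad
\bg=\frac{S(Zy)}{\delta Z}\,\tilde\bb\,\mathbf 1_{\{y>1/2\}}.
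$$
By \eqref{3-3}, $\Lambda^{-1}\le a\le\Lambda$ and $|\bg|\le\frac\sigma\delta|\tilde\bb|$. On the set
$\{y>\frac12\}$ we have $-y_s=\nabla\cdot(a\nabla y-\bg)$.

Let $\psi_0$ be smooth, positive and constant near $\partial\Omega$, with $\int_\Omega\psi_0dx=1$, and
let $\psi$ solve \eqref{2-1} with this coefficient $a$. Then $\psi$ is smooth and positive, and
\begin{equation}\label{3-6}
\int_\Omega\psi(x,s)dx=1,\qquad \psi(x,s)\le Cs^{-N/2}
\end{equation}
by Lemma \ref{lem2-2}. Set $f=(y-\frac12)_+^2$. Integrating by parts, we obtain
\begin{align*}
-\frac d{ds}\int_\Omega f\psi\,dx
&=-\int_\Omega(a\nabla y-\bg)\cdot\nabla\Big(2\big(y-\tfrac12\big)_+\psi\Big)dx
+\int_\Omega a\nabla f\cdot\nabla\psi\,dx\\
&=-2\int_{\{y>1/2\}}\big(a|\nabla y|^2-\bg\cdot\nabla y\big)\psi\,dx
+2\int_\Omega\big(y-\tfrac12\big)_+\,\bg\cdot\nabla\psi\,dx\\
&\le\frac\Lambda2\int_\Omega|\bg|^2\psi\,dx+\int_\Omega|\bg||\nabla\psi|dx,
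\end{align*}
where we used Young's inequality and $y\le1$. Since $f\le y$, \eqref{3-6} shows that
$\int_\Omega f\psi\,dx\le CE/Z$ at $s=\tau$. Hence
\begin{equation}\label{3-7}
\int_\Omega f(x,0)\psi_0\,dx\le\frac{CE}Z+\frac\Lambda2\int_0^\tau\!\!\int_\Omega|\bg|^2\psi\,dxds
+\int_0^\tau\!\!\int_\Omega|\bg||\nabla\psi|dxds.
\end{equation}
To estimate the last two terms, we introduce
$$
j_0=\lceil2L\rceil,\qquad s_0=4^{-j_0}\tau,\qquad \omega(s)=\min\big\{1,\sqrt{s/s_0}\big\}.
$$
Note that $j_0\le3L$, $s_0\le e^{-2L}$ and $\ln(1/s_0)\le CL$.

{\it Step 2. The drift.} We claim that
\begin{equation}\label{3-8}
\int_0^\tau\frac1{\omega(s)}\int_\Omega|\bg|^2\psi\,dxds\le\frac{C\sigma^2BL}\delta
=\frac{C\vartheta^2}L.
\end{equation}
For $s\le s_0$ we use the pointwise bound in \eqref{3-4} and get
\begin{equation}\label{3-9}
\int_0^{s_0}\frac1{\omega(s)}\int_\Omega|\tilde\bb|^2\psi\,dxds\le2s_0e^{2L}\le2.
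\end{equation}
The interval $(s_0,\tau]$, on which $\omega=1$, is the union of the intervals $(\rho^2/4,\rho^2]$ with
$\rho=2^{-j}\sqrt\tau$, $0\le j<j_0$. Fix such a $\rho$, and tile $\mathbb R^N$ by congruent cubes
$\mathcal C$ of diameter $\rho/2$. If $\mathcal C$ contains a point $x'\in\Omega$, then
$\mathcal C\subset B_\rho(x')$. Since $\delta\ge1$, it follows that
$$
\int_0^{\rho^2}\!\!\int_{\Omega\cap\mathcal C}|\tilde\bb|^2dxds
\le\delta\int_{t_0-\rho^2/\delta}^{t_0}\int_{\Omega_\rho(x')}|\bb|^2dxdt\le\delta B\rho^N.
$$
By \eqref{2-2}, therefore,
\begin{equation}\label{3-10}
\int_{\rho^2/4}^{\rho^2}\int_\Omega|\tilde\bb|^2\psi\,dxds
\le C\delta B\int_\Omega\psi_0(\xi)\sum_{\mathcal C}\sup_{x\in\mathcal C}
e^{-\frac{|x-\xi|^2}{C\rho^2}}d\xi\le C\delta B,
\end{equation}
because the sum is bounded independently of $\xi$ and $\rho$. Adding \eqref{3-9} and the $j_0$
inequalities \eqref{3-10}, and multiplying by $\sigma^2/\delta^2$, we arrive at \eqref{3-8}.

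{\it Step 3. The gradient of $\psi$.} Let $H(s)=\int_\Omega\psi\ln(|\Omega|\psi)dx$. Jensen's
inequality, \eqref{3-6} and \eqref{2-1} give
$$
0\le H(s)\le C+\frac N2\ln\frac1s,\qquad H'(s)=-\int_\Omega a\frac{|\nabla\psi|^2}\psi dx.
$$
The function $H$ is continuous at $s=0$ and $\omega(0)=0$. Thus an integration by parts yields
\begin{align}
\int_0^\tau\omega(s)\int_\Omega\frac{|\nabla\psi|^2}\psi dxds
&\le-\Lambda\int_0^\tau\omega H'ds\le\Lambda\int_0^{s_0}\frac{H(s)}{2\sqrt{ss_0}}ds\nonumber\\
&\le C\Big(1+\ln\frac1{s_0}\Big)\le CL.\label{3-11}
\end{align}

Since $\omega\le1$, \eqref{3-8} bounds the second term on the right of \eqref{3-7} by $C\vartheta^2$.
By \eqref{3-8}, \eqref{3-11} and the Cauchy--Schwarz inequality, the third term is at most
$C\vartheta$. None of the constants depends on $\psi_0$. Letting $\psi_0$ tend to a Dirac mass at an
arbitrary point of $\Omega$ proves \eqref{3-5}. \epf

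Under \eqref{1-4}, this lemma says that a large maximum must decrease.

\begin{lemma}\label{lem3-6}
Assume $(H_1)$ and $\kappa>0$. Let $z$ solve \eqref{3-1} on $\overline\Omega\times[t_0-\tau,t_0]$ with
$\int_\Omega z\,dx\le E$, and let \eqref{3-4} hold with $B,L\ge1$. Then
\begin{equation}\label{3-12}
\|z(\cdot,t_0)\|_{L^\infty}\le\frac34\max\Big\{\max_{t_0-\tau\le t\le t_0}\|z(\cdot,t)\|_{L^\infty},\
C(BL^2)^{1/\kappa}\Big\}.
\end{equation}
\end{lemma}

\pf Let $Z$ be the larger of $\max z$ and $C_*(BL^2)^{1/\kappa}$, where $C_*\ge1$ is to be chosen. As
$Z\ge1$, $(H_1)$ implies \eqref{3-3} with
$$
\delta=Z^m,\qquad\Lambda=4^mK,\qquad\sigma=2^{|\alpha|}KZ^{-\alpha}.
$$
Consequently $\vartheta^2=4^{|\alpha|}K^2BL^2Z^{-\kappa}\le4^{|\alpha|}K^2C_*^{-\kappa}$, and
$E/Z\le E/C_*$. We fix $C_*$ so large that the right side of \eqref{3-5} is at most $\frac1{16}$. Then
$z(\cdot,t_0)\le\frac34Z$. \epf

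\noindent{\it\bfseries Proof of Theorem \ref{thm-1}.}
We first prove global existence and \eqref{1-5}. Take $\tau=\min\{1,T_{\max}/4\}$ and
$W=\|w_0\|_{L^\infty}+\|r\|_{L^\infty(Q)}/\mu$. Let $M_0$ be the maximum of $u+v$ on
$\overline\Omega\times[0,3\tau]$. In this part of the proof $C$ may also depend on $M_0$. For
$T\in(3\tau,T_{\max})$ put
$$
U=\max_{\overline\Omega\times[0,T]}u,\qquad V=\max_{\overline\Omega\times[0,T]}v,\qquad M=e+U+V.
$$
By Lemma \ref{lem3-4}, $|\nabla w|+|\nabla u|\le e^L$ for $t\in[2\tau,T]$, where $L=A\ln M\ge1$.

For $t_0\in[3\tau,T]$, Lemma \ref{lem3-2} (i) and Lemma \ref{lem3-6} with $(z,\bb)=(u,\nabla w)$ give
$$
\|u(\cdot,t_0)\|_{L^\infty}\le\tfrac34\max\big\{U,\ CL^{2/\kappa_1}\big\}.
$$
Since $u\le M_0$ for $t\le3\tau$, it follows that
\begin{equation}\label{3-13}
U\le CL^{2/\kappa_1}.
\end{equation}
We insert this in Lemma \ref{lem3-2} (ii) and obtain
\begin{equation}\label{3-14}
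\Mo(\nabla u;t_0)\le CL^{\gamma_*-2}\quad\text{for }t_0\in[3\tau,T],\qquad
\gamma_*:=2+\frac{2(m_1+2)}{\kappa_1}.
\end{equation}
Now Lemma \ref{lem3-6} applies to $(z,\bb)=(v,\nabla u)$ with $B=CL^{\gamma_*-2}$, and in the same way
it yields
\begin{equation}\label{3-15}
V\le CL^{\gamma_*/\kappa_2}.
\end{equation}
With $\beta=\max\{2/\kappa_1,\gamma_*/\kappa_2\}$, we conclude from \eqref{3-13} and \eqref{3-15} that
\begin{equation}\label{3-16}
M\le C(\ln M)^\beta .
\end{equation}
Thus $M$ is bounded independently of $T$. By Lemma \ref{lem3-4}, the gradients of $u$, $v$ and $w$
are bounded for $t\in[3\tau,T_{\max})$. Lemma \ref{lem2-1} then gives $T_{\max}=\infty$, and
\eqref{1-5} holds.

To prove \eqref{1-6}, we repeat the argument for large times, with $\tau=1$ and
$W=1+\|r\|_{L^\infty(Q)}/\mu$. From now on the constants depend on the initial data only through $E$.
This time let
$$
U=\limsup_{t\to\infty}\|u(\cdot,t)\|_{L^\infty},\qquad
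V=\limsup_{t\to\infty}\|v(\cdot,t)\|_{L^\infty},\qquad M=e+U+V.
$$
These numbers are finite by \eqref{1-5}. For all large $t$ we have $w\le W$ and $u+v\le M$. Hence
Lemma \ref{lem3-4} eventually bounds all three gradients by $M^A=e^L$.

Letting $t_0\to\infty$ in \eqref{3-12}, we get $U\le\frac34\max\{U,CL^{2/\kappa_1}\}$, which is
\eqref{3-13} again. Since $u\le U+1$ for large times, \eqref{3-14} holds for all large $t_0$. A second
use of \eqref{3-12} gives \eqref{3-15}, and so \eqref{3-16} holds. Therefore $M$ and $M^A$ are
bounded in terms of the quantities listed in the theorem, which proves \eqref{1-6}. \epf

\begin{remark}\label{rem3-1}\rm
Global existence and \eqref{1-5} remain true if the assumptions on the smooth functions $D_2$, $S_2$
are replaced by
$$
K^{-1}\ln^\gamma(e+s)\le D_2(s)\le K\ln^\gamma(e+s),\qquad|S_2(s)|\le Ks,\qquad\gamma>\gamma_*.
$$
Indeed, \eqref{3-13} and \eqref{3-14} do not involve $D_2$ and $S_2$. Apply Lemma \ref{lem3-5} to $v$
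with $Z=M$, $\delta=\ln^\gamma M$ and $\sigma=K$. Then $\vartheta^2\le C(\ln M)^{\gamma_*-\gamma}$. If $M$
exceeds a constant independent of $T$, it follows that $V\le M_0+\frac34M$, and hence
$M\le C(\ln M)^{2/\kappa_1}$. So $M$ is bounded. On the range of $v$, the functions $D_2$, $S_2$ then
agree with functions satisfying $(H_1)$ with $m_2=\alpha_2=0$, and Lemma \ref{lem3-4} bounds the
gradients as before.
\end{remark}

\section{Large Time Behavior of Solutions}

In this section the hypotheses of Theorem \ref{thm-2} are in force, and we write
$\tilde u=u-\overline u_0$, $\tilde v=v-\overline v_0$, $\tilde w=w-w_*$. By \eqref{1-6} there is $T_1>0$
such that the $W^{1,\infty}$ norms of $u$, $v$ and $w$ are at most $2M_1$ for $t\ge T_1$. We shall use
the Gagliardo--Nirenberg inequality
\begin{equation}\label{4-1}
\|f\|_{L^\infty}\le C\|f\|_{W^{1,\infty}}^{\frac N{N+1}}\|f\|_{L^1}^{\frac1{N+1}}.
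\end{equation}
Together with $(H_1)$ and the conservation of mass, it shows that for $t\ge T_1$
$$
|S_1(u)|\le\sigma_1:=C_0\|u_0\|_{L^1}^{\frac1{N+1}},\qquad
|S_2(v)|\le\sigma_2:=C_0\|v_0\|_{L^1}^{\frac1{N+1}},
$$
where $C_0$ depends on the initial data only through $E$.

\begin{lemma}\label{lem4-1}
For $t\ge T_1$,
\begin{align}
&\frac d{dt}\|\tilde u\|_{L^2}^2+\frac1K\|\nabla u\|_{L^2}^2\le K\sigma_1^2\|\nabla w\|_{L^2}^2,
\label{4-2}\\
&\frac d{dt}\|\tilde v\|_{L^2}^2+\frac1K\|\nabla v\|_{L^2}^2\le K\sigma_2^2\|\nabla u\|_{L^2}^2,
\label{4-3}\\
&\frac d{dt}\|\tilde w\|_{L^2}^2+2d\|\nabla w\|_{L^2}^2+\mu\|\tilde w\|_{L^2}^2
\le\frac{\lambda^2r^2}{\mu^3}\|\tilde u+\tilde v\|_{L^2}^2.\label{4-4}
\end{align}
\end{lemma}

\pf For \eqref{4-2} and \eqref{4-3}, test the first two equations of \eqref{1-1} with $2\tilde u$ and
$2\tilde v$, and use $D_i\ge1/K$ and Young's inequality. The third equation can be written as
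$$
\tilde w_t=d\Delta\tilde w-\big(\lambda(u+v)+\mu\big)\tilde w-\lambda w_*(\tilde u+\tilde v).
$$
Testing it with $2\tilde w$ and using $w_*\le r/\mu$ gives \eqref{4-4}. \epf

We first treat the cases of no supply and of few foragers.

\begin{lemma}\label{lem4-2}
In Case {\rm (i)}, and in Case {\rm (ii)} with $\varepsilon$ small, $\tilde u$, $\tilde v$ and $\tilde w$
decay exponentially in $L^2(\Omega)$.
\end{lemma}

\pf Since $\sigma_2\le C_0E^{1/(N+1)}$, we can fix $b_1\in(0,\frac12]$, depending on the initial data
only through $E$, such that $b_1K\sigma_2^2\le\frac1{2K}$. Write
$Y=\|\nabla u\|_{L^2}^2+\|\nabla v\|_{L^2}^2$. Then \eqref{4-2} and \eqref{4-3} imply
$$
\frac d{dt}\big(\|\tilde u\|_{L^2}^2+b_1\|\tilde v\|_{L^2}^2\big)+\frac{b_1}KY
\le K\sigma_1^2\|\nabla w\|_{L^2}^2.
$$
By Poincar\'e's inequality, the right side of \eqref{4-4} is at most $C_1r^2Y$, with
$C_1=C_1(\Omega,\lambda,\mu)$. If $r=0$, or if $\sigma_1$ is small enough, there is $b_2>0$ such that
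$$
K\sigma_1^2\le2db_2,\qquad b_2C_1r^2\le\frac{b_1}{2K}.
$$
The function $F=\|\tilde u\|_{L^2}^2+b_1\|\tilde v\|_{L^2}^2+b_2\|\tilde w\|_{L^2}^2$ then satisfies
$$
F'+\frac{b_1}{2K}Y+\mu b_2\|\tilde w\|_{L^2}^2\le0\qquad\text{for }t\ge T_1.
$$
Another use of Poincar\'e's inequality gives $F'\le-cF$ with some $c>0$. \epf

When the exploiters are few, we perturb the entropy of the one-species system, as was done in
\cite{TW} in one dimension.

\begin{lemma}\label{lem4-3}
In Case {\rm (iii)} with $\varepsilon$ small, $\tilde u$, $\tilde v$ and $\tilde w$ decay exponentially
in $L^2(\Omega)$.
\end{lemma}

\pf By the strong maximum principle, $u$ and $w$ are positive on $\overline\Omega\times(0,\infty)$. For
$t\ge T_1$ the first equation gives
\begin{equation}\label{4-5}
\frac d{dt}\int_\Omega u\ln\frac u{\overline u_0}dx+\frac1{2KM_1}\|\nabla u\|_{L^2}^2
\le\chi\int_\Omega\nabla u\cdot\nabla w\,dx.
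\end{equation}
For the third equation we have the identity (cf.\ \cite{W12})
\begin{align*}
\frac12\frac d{dt}\int_\Omega\frac{|\nabla w|^2}wdx={}&-d\int_\Omega w|\nabla^2\ln w|^2dx
+\frac d2\int_{\partial\Omega}\frac{\partial_\nu|\nabla w|^2}wdS
-\lambda\int_\Omega\nabla(u+v)\cdot\nabla w\,dx\\
&-\frac12\int_\Omega\Big(\lambda(u+v)+\mu+\frac rw\Big)\frac{|\nabla w|^2}wdx.
\end{align*}
The boundary term is nonpositive because $\Omega$ is convex. Multiplying by $\chi/\lambda$, and using
Young's inequality and $w\le2M_1$, we obtain
\begin{equation}\label{4-6}
\frac\chi{2\lambda}\frac d{dt}\int_\Omega\frac{|\nabla w|^2}wdx
+\frac{\chi\mu}{4\lambda}\int_\Omega\frac{|\nabla w|^2}wdx
\le-\chi\int_\Omega\nabla u\cdot\nabla w\,dx+\frac{2\chi\lambda M_1}\mu\|\nabla v\|_{L^2}^2.
\end{equation}
Let $b=K(1+2\chi\lambda M_1/\mu)$ and
$$
G=\int_\Omega u\ln\frac u{\overline u_0}dx+\frac\chi{2\lambda}\int_\Omega\frac{|\nabla w|^2}wdx
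+b\|\tilde v\|_{L^2}^2.
$$
Choose $\varepsilon$ so small that $bK\sigma_2^2\le\frac1{4KM_1}$. Then \eqref{4-3}, \eqref{4-5} and
\eqref{4-6} yield
$$
G'+\frac1{4KM_1}\|\nabla u\|_{L^2}^2+\|\nabla v\|_{L^2}^2
+\frac{\chi\mu}{4\lambda}\int_\Omega\frac{|\nabla w|^2}wdx\le0.
$$
Taylor's formula on $(0,2M_1]$ and the inequality $\ln s\le s-1$ show that
$$
\frac1{4M_1}\|\tilde u\|_{L^2}^2\le\int_\Omega u\ln\frac u{\overline u_0}dx
\le\frac1{\overline u_0}\|\tilde u\|_{L^2}^2.
$$
With Poincar\'e's inequality we get $G'\le-cG$ for some $c>0$. Hence $\tilde u$ and $\tilde v$ decay
exponentially in $L^2(\Omega)$, and by \eqref{4-4} so does $\tilde w$. \epf

Theorem \ref{thm-2} follows from Lemmas \ref{lem4-2} and \ref{lem4-3}, together with \eqref{4-1},
\eqref{1-5} and \eqref{1-6}.

\section{Extension to Taxis Cascades of Arbitrary Length}

We turn to \eqref{1-8}. For $1\le i\le k$, the function $z_i$ solves \eqref{3-1} with
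$$
(D,S)=(D_i,S_i),\qquad\bb=\bb_i:=\sum_{j=0}^{i-1}\chi_{ij}\nabla z_j.
$$
As in Section 3, we may assume that the solution is smooth up to $t=0$. The masses of
$z_1,\dots,z_k$ are conserved, and $z_0$ is bounded. Take $\tau=\min\{1,T_{\max}/(k+2)\}$, and for
$T\in((k+1)\tau,T_{\max})$ put
$$
M=e+\sum_{i=1}^k\max_{\overline\Omega\times[0,T]}z_i.
$$
The constants below may depend on all the data and on the solution on $[0,(k+1)\tau]$, but not on
$T$.

\begin{lemma}\label{lem5-1}
There are $\theta_i\in(0,1)$ and $A\ge1$ such that $|\nabla z_i|_{\theta_i;[(i+1)\tau,T]}\le M^A$ for
$0\le i\le k$.
\end{lemma}

\pf For $i=0$ this follows from Lemma \ref{lem2-4}. If the claim holds for all $j<i$, then a H\"older
norm of $\bb_i$ on $[i\tau,T]$ is bounded by a power of $M$, and Lemma \ref{lem3-3} gives the claim
for $i$. \epf

\begin{lemma}\label{lem5-2}
For $0\le i\le k$ there is $\beta_i\ge0$, depending only on the exponents in $(H_1)$, such that
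$$
\max_{\overline\Omega\times[0,T]}z_i+\sup_{(k+1)\tau\le t_0\le T}\Mo(\nabla z_i;t_0)
\le C(\ln M)^{\beta_i}.
$$
\end{lemma}

\pf The proof of Lemma \ref{lem3-2} (i) uses only the sign of the consumption term, so the claim holds
for $i=0$ with $\beta_0=0$. Suppose that it holds for all $j<i$, and let $\beta=\max_{j<i}\beta_j$. For
$t_0\in[(k+1)\tau,T]$, the induction hypothesis and Lemma \ref{lem5-1} show that $\bb_i$ satisfies
\eqref{3-4} with $B=C(\ln M)^\beta$ and $L=C\ln M$. As in the derivation of \eqref{3-13}, Lemma
\ref{lem3-6} gives
$$
\max_{\overline\Omega\times[0,T]}z_i\le C(\ln M)^{(\beta+2)/\kappa_i}.
$$
By \eqref{3-2}, the claim for $i$ holds with $\beta_i=\beta+(m_i+2)(\beta+2)/\kappa_i$. \epf

\noindent{\it\bfseries Proof of Theorem \ref{thm-3}.}
Summing the bounds of Lemma \ref{lem5-2} over $i$, we find $M\le C(\ln M)^{\max_i\beta_i}$. Hence $M$ is
bounded independently of $T$. Lemma \ref{lem5-1} then bounds all gradients on $[(k+1)\tau,T_{\max})$,
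and Lemma \ref{lem2-1} gives $T_{\max}=\infty$. \epf

\end{document}
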